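\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\rng}[1]{\llbracket #1\rrbracket}
\newcommand{\poly}{\operatorname{poly}}

\title{Hardness versus Randomness in Low Characteristic\\
without $p$th Roots of Circuits or Bootstrapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andrews proved that an explicit family of hard constant-variate polynomials
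derandomizes polynomial identity testing in every positive characteristic. We
give a short, self-contained proof of both forms of his theorem: the general
tradeoff, and the hitting set of nearly polynomial size.

The original proof factors a circuit using Kaltofen's theorem, and then rebuilds
it gate by gate to extract $p$th roots. We need neither step. Sorting the
monomials of the hard polynomial by the residues of their exponents yields a
polynomial whose relevant power is already hard, and an elementary Newton
iteration finishes the argument.

When the hardness is polynomial in the degree, we also replace the bootstrapping
theorem by an induction with constantly many steps. This gives hitting sets of
size $s^{O(1)}$ over every field, improving Andrews's bound of
$s^{\exp\circ\exp(O(\log^\star s))}$.
\end{abstract}

\section{Introduction}

A hard function can often stand in for a source of random bits. For Boolean
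circuits, this principle leads from exponential lower bounds to
$\mathsf{BPP}=\mathsf{P}$ \cite{NW94,IW97}. Its algebraic counterpart concerns
\emph{polynomial identity testing} (PIT), where we are given an algebraic circuit
and must decide whether its output is the zero polynomial. If the degree is low,
evaluation at a random point settles the question. The aim is to use a hard
polynomial to write down a short list of points that works for all small
circuits at once. This paper is about doing so, as simply as possible, with no
condition on the characteristic of the field.

\subsection{Prior Work}

Kabanets and Impagliazzo \cite{KI04} evaluate a hard polynomial $h$ on the sets
of a Nisan--Wigderson design. If a small circuit vanishes on the resulting
generator, then $h$ is a root of another small circuit. In characteristic zero,
Kaltofen's factoring theorem \cite{Kal89} turns this into a small circuit for
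$h$, a contradiction. Guo, Kumar, Saptharishi, and Solomon \cite{GKSS19} use a
different generator, built from the derivatives of a constant-variate
polynomial, to obtain hitting sets of polynomial size. Their proof also needs
characteristic zero.

The closest work to ours is that of Andrews \cite{And20}, who handled
characteristic $p>0$ under constant-variate hardness. He proved a general
tradeoff \cite[Theorem~4.3]{And20}. From hardness $d^{\delta}$ in degree $d$, he
also obtained hitting sets of size $s^{\exp\circ\exp(O(\log^\star s))}$ for
circuits of size and degree $s$ \cite[Theorem~5.3]{And20}. Both proofs use
Kaltofen's theorem and a procedure that takes the $p$th root of a circuit. The
second also uses the bootstrapping theorem of Kumar, Saptharishi, and Tengse
\cite{KST19}, which builds on \cite{AGS19}.

Bhattacharjee, Kumar, Rai, Ramanathan, Saptharishi, and Saraf \cite{BKR25} have
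since given a simple proof of Kaltofen's closure theorem from an identity of
Furstenberg. In characteristic $p$ it still yields only a power of the factor.
Using it in Andrews's argument therefore leaves both the $p$th roots and the
bootstrapping in place. See \cite{BDS25} for a survey of factoring.

\subsection{Identity Testing in Low Characteristic}

The obstacle in characteristic $p$ is that the reduction of \cite{KI04} computes
only $h^q$, for a power $q$ of $p$ bounded by the degree of the circuit under
test. It is not known in general whether $h^q$ can be much easier than $h$.
Andrews shows that it cannot when there are few variables, by decomposing every
gate of a circuit according to exponents modulo $p$.

Our observation is that there is no need to compare $h$ with $h^q$. It is enough
to have \emph{some} polynomial whose $q$th power is hard. Over $\F_2$, for
instance, separating the even and odd exponents of a univariate $g$ gives
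\[
  g(x)=g_0(x)^2+x\,g_1(x)^2 .
\]
If $g$ is hard, then so is $g_0^2$ or $g_1^2$, and we may build the generator
from both $g_0$ and $g_1$. This is Andrews's decomposition, but applied once, to
the hard polynomial, before any circuit appears.

\subsection{Our Results}

The observation gives the general tradeoff directly, with a slightly better
exponent than in \cite{And20}. Lower bounds are always meant over the perfect
closure of the field, as they are there.

\begin{theorem}[informal version of Theorem~\ref{thm:tradeoff} and
Corollary~\ref{cor:tradeoff}]
Over any field, suppose that an explicit family of constant-variate polynomials
of degree $d$ requires circuits of size $s(d)$. Then $n$-variate circuits of
polynomial size and degree have explicit hitting sets of size $2^{n^{o(1)}}$ if
$s(d)=\log^{\omega(1)}d$, and of size $2^{\log^{O(1)}n}$ if
$s(d)=2^{\log^{\Omega(1)}d}$.
\end{theorem}

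For the second theorem we take a different route, which removes bootstrapping
and strengthens the conclusion. We have not found this stronger conclusion in
the literature for positive characteristic.

\begin{theorem}[informal version of Theorem~\ref{thm:poly}]
Over any field, suppose that an explicit family of constant-variate polynomials
of degree $d$ requires circuits of size $d^{\delta}$, for a constant $\delta>0$.
Then circuits of polynomial size and degree have explicit hitting sets of
polynomial size.
\end{theorem}

The idea is to keep the Nisan--Wigderson seed Boolean, so that it has only
polynomially many values, and to use it to select restrictions of the hard
polynomial. If the hitting set fails, a few restrictions determine many others,
and interpolation recovers the unrestricted polynomial. We repeat this for
constantly many blocks of variables.

This argument has several Boolean ancestors. Applying a design to a codeword is
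as in Trevisan's extractor \cite{Tre01}. Reconstruction one dimension or layer
at a time appears in \cite{MV05,SU05,CT21}, and was used for PIT under uniform
hardness assumptions by Andrews, Kush, and Tell \cite{AKT25}. Reusing one
circuit for many steps of a reconstruction is also essential in \cite{GKSS19}.

Section~\ref{sec:prelim} fixes notation and proves three standard lemmas.
Section~\ref{sec:roots} contains the two tools common to both theorems.
Section~\ref{sec:KI} proves the general tradeoff, and Section~\ref{sec:poly}
constructs the polynomial-size hitting set. These two sections are independent
of each other. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$ and $\rng{n}=\{0,\dots,n-1\}$. Logarithms are to base
two. For a tuple $z=(z_1,\dots,z_\nu)$ and an integer $q$, we write $z^q$ for
$(z_1^q,\dots,z_\nu^q)$, and $z|_S$ for the subtuple indexed by $S$. For a tuple
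$a$ of exponents, $x^a$ is the usual monomial. We use freely that a nonzero
polynomial of degree less than $|\Gamma|$ cannot vanish on all of a grid
$\Gamma^\nu$.

\subsection{Algebraic Computation and Polynomial Identity Testing}

The size of a circuit is its number of nodes. Let $\C_\F(s,n,d)$ be the set of
$n$-variate polynomials of degree at most $d$ that have circuits of size at most
$s$ over $\F$. It is convenient to count operations instead of nodes. Let
$L_\F(f_1,\dots,f_M)$ be the least number of binary additions and
multiplications that compute all of $f_1,\dots,f_M$ from variables and constants
in $\F$. A polynomial $f$ has a circuit of size at most $3L_\F(f)+1$, and a
circuit of size $s$ gives $L_\F(f)=O(s^2)$ even if its fan-in is unbounded.

\begin{definition}
A set of points is a \emph{hitting set} for a class $\C$ if every nonzero
$f\in\C$ is nonzero at one of the points. A polynomial map
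$\mathcal G:\F^\ell\to\F^n$ is a \emph{hitting set generator} for $\C$, of
\emph{seed length} $\ell$, if $f\circ\mathcal G$ is a nonzero polynomial for
every nonzero $f\in\C$. The set, or the map, is \emph{$T$-explicit} if it can be
listed, or evaluated, in time $T$. A family $\{g_d\}$ of $k$-variate polynomials
is \emph{strongly $t(k,d)$-explicit} if each coefficient of $g_d$ can be
computed in time $t(k,d)$.
\end{definition}

As in \cite{And20}, field operations have unit cost. Both of our proofs begin
with the hybrid argument of \cite{KI04}.

\begin{lemma}\label{lem:hybrid}
Let $\E$ be a field, and let $f\in\E[y_1,\dots,y_n]$ be nonzero of degree less
than $|\E|$. Suppose $f(u_1,\dots,u_n)=0$, where $u_1,\dots,u_n\in\E[z]$. Then
there are $i\in[n]$ and $\beta_{i+1},\dots,\beta_n\in\E$ such that
\[
  P(z,y)=f(u_1,\dots,u_{i-1},y,\beta_{i+1},\dots,\beta_n)
\]
is nonzero and $P(z,u_i)=0$.
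\end{lemma}

\begin{proof}
Take the least $i$ with $f(u_1,\dots,u_i,y_{i+1},\dots,y_n)=0$. Then
$f(u_1,\dots,u_{i-1},y_i,\dots,y_n)$ is nonzero, and it stays nonzero under some
assignment to $y_{i+1},\dots,y_n$.
\end{proof}

\subsection{Combinatorial Designs}

\begin{lemma}[\cite{NW94}]\label{lem:design}
For integers $n\ge2$ and $m\ge\log n$, there are $m$-element sets
$S_1,\dots,S_n\subseteq[\ell]$, where $\ell=O(m^2/\log n)$, such that
$|S_i\cap S_j|\le\log n$ for $i\ne j$. They can be found in time
$\poly(n,2^\ell)$.
\end{lemma}

\begin{proof}
Put $r=\lceil\log n\rceil$ and $b=\lceil 6m/r\rceil$. We use graphs of functions
$[m]\to[b]$, so $\ell=mb$. A random function agrees with a given one in $r$ or
more places with probability at most $\binom mr b^{-r}\le(e/6)^r<1/n$. Hence
exhaustive search can choose the $n$ functions one after another.
\end{proof}

\subsection{Field Theory}

Throughout, $\F$ has characteristic $p\ge0$, and $\K$ is its \emph{perfect
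closure}. This is $\F$ itself if $p=0$ or $\F$ is finite. In general it is the
field obtained by adjoining all iterated $p$th roots. If $p=0$, the only
\emph{power of $p$} is $1$ by convention.

Each proof needs a perfect field $\E\supseteq\K$ with more than some number $B$
of elements. If $\F$ is infinite, we take $\E=\K$, and we assume that distinct
elements of $\F$ can be listed efficiently. If $\F$ is finite, we take its
smallest extension with more than $B$ elements, which has degree $O(\log B)$.
Hitting sets may then use points of this extension. That is unavoidable, since
$y^{|\F|}-y$ vanishes on $\F$. We abbreviate $L_\E$ to $L$.

The following two simulations are standard \cite{Str73,Bur00}.

\begin{lemma}\label{lem:simulate}\leavevmode
\begin{enumerate}
\item Let $F_1,\dots,F_M\in\E[z,t]$. Their coefficients of
  $t^0,\dots,t^{\rho-1}$ can all be computed with
  $O(\rho^3)\cdot L(F_1,\dots,F_M)$ operations.
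\item If $[\E:\K]=\rho$ and $g\in\K[x]$, then $L_\K(g)\le O(\rho^3)\cdot L(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\E[z][t]/(t^\rho)$ has the basis $1,t,\dots,t^{\rho-1}$ over $\E[z]$.
The ring $\E[x]$ has a basis over $\K[x]$ consisting of $\rho$ constants, one of
which is $1$. In either case, store each intermediate result as its $\rho$
coordinates. An addition then costs $\rho$ operations and a multiplication costs
$O(\rho^3)$.
\end{proof}

\section{Roots of Algebraic Computation}\label{sec:roots}

The two lemmas of this section fit together. The first shows that a hard
polynomial supplies polynomials $h$ for which $h(z^q)$ is hard. The second shows
that $h(z^q)$ is easy whenever $h$ is a root of an easy polynomial.

\subsection{Splitting the Hard Polynomial}

\begin{lemma}\label{lem:split}
Let $Q,u\ge1$ and $\Delta\ge2$ be integers, and let $g\in\F[x_1,\dots,x_k]$ have
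degree less than $\Delta^u$. Rearranging the coefficients of $g$ gives
polynomials $h_a\in\F[z]$, indexed by $a\in\rng{Q}^k$, in $ku$ variables and of
individual degree less than $\Delta$, such that
\[
  L(g)\le Q^k\Bigl(\max_a L\bigl(h_a(z^Q)\bigr)+3\Bigr)+O(ku\log\Delta).
\]
\end{lemma}

\begin{proof}
Write the exponent of each $x_i$, in each monomial of $g$, as
$a_i+Q\sum_{j<u}e_{ij}\Delta^j$ with $a_i\in\rng{Q}$ and
$e_{ij}\in\rng{\Delta}$. Give the coefficient of this monomial to
$\prod_{i,j} z_{ij}^{e_{ij}}$ in $h_a$. If $\sigma(x)$ is the tuple
$(x_i^{\Delta^j})_{i,j}$, then
\[
  g(x)=\sum_{a\in\rng{Q}^k}x^a\,h_a\bigl(\sigma(x)^Q\bigr).
\]
Repeated squaring computes $\sigma$ with $O(ku\log\Delta)$ operations. Each term
needs one more operation to form $x^a$ from an earlier monomial, one to
multiply, and one to add.
\end{proof}

\subsection{Computing Roots}

For $M=1$, the next lemma is in essence the case of Kaltofen's theorem used in
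\cite{KI04}; see also \cite[Theorem~A.6]{BKR25}. Our proof combines the
classical reduction to a separable polynomial with the usual Newton iteration
(as in \cite{DSY09}). We state it for several roots because
Section~\ref{sec:poly} needs them to share a circuit.

\begin{lemma}\label{lem:root}
Let $\E$ be perfect of characteristic $p$, let $1\le D\le N$, and let $q$ be the
largest power of $p$ that is at most $D$. Let
$P_1,\dots,P_M\in\E[z_1,\dots,z_\nu,y]$ be nonzero, of total degree at most $N$
and of degree at most $D$ in $y$. Suppose that $P_i(z,h_i)=0$, where
$h_i\in\E[z]$, and that $|\E|>2MN^2$. Then
\[
  L\bigl(h_1(z^q),\dots,h_M(z^q)\bigr)
  \le(2N)^{O(1)}\bigl(L(P_1,\dots,P_M)+M+\nu\bigr),
\]
where the implied constant is absolute.
\end{lemma}

\begin{proof}
Since $y-h_i$ divides $P_i$, we have $\deg h_i\le N$. Coefficients and
derivatives below are with respect to $y$. We omit the index $i$ when treating a
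single root.

\textbf{Making the root simple.}
Consider the pairs $(R,e)$ in which $R\in\E[z,y]$ is nonzero, each coefficient
of $R$ is a scalar multiple of a coefficient of $P$, the integer $e$ is a power
of $p$, and
\[
  R(z,h^e)=0,\qquad e\cdot\deg_yR\le D.
\]
One such pair is $(P,1)$. Choose a pair with $\deg_yR$ least. As $R$ has a root,
$\deg_yR\ge1$. Thus $e\le D$, and so $e$ divides $q$.

We claim that $R'(z,h^e)\ne0$. Suppose not. If $R'\ne0$, then $(R',e)$ is a pair
of smaller degree. If $R'=0$, then $p>0$ and $R=\tilde R(z,y^p)$, and
$(\tilde R,pe)$ is a pair of smaller degree. Either case contradicts minimality.

\textbf{Iterating.}
Each of the $M$ nonzero polynomials $R_i'(z,h_i^{e_i})$ has degree at most
$N+DN\le2N^2$. Choose $\xi\in\E^\nu$ at which their product is nonzero, and let
$I$ be the ideal generated by the entries of $z-\xi$. Put
$\gamma=R'(\xi,h(\xi)^e)\neq 0$, and define
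\[
  u_1=h(\xi)^e,\qquad u_{j+1}=u_j-R(z,u_j)/\gamma .
\]
Then $u_j\equiv h^e\pmod{I^j}$ for all $j\ge1$. This is clear for $j=1$. If it
holds for $j$, then expanding $R$ about $y=h^e$ gives
$R(z,u_j)\equiv\gamma\,(u_j-h^e)\pmod{I^{j+1}}$, so it holds for $j+1$.

Since $\deg h^e\le N^2$, we recover $h^e$ by substituting $\xi+t(z-\xi)$ for $z$
in $u_{N^2+1}$ and summing the coefficients of $t^0,\dots,t^{N^2}$. Raising the
result to the power $q/e$ gives $h^q$.

\textbf{Size.}
By Lemma~\ref{lem:simulate}, the coefficients of all the $P_i$ cost
$O(N^3)\cdot L(P_1,\dots,P_M)$ operations. Given these, each of the $M$
iterations costs $O(N^3)$ operations, by Horner's rule. The substitution costs
$O(\nu)$. It is the same for all $i$, so one more use of
Lemma~\ref{lem:simulate}, at a factor of $O(N^6)$, extracts all the coefficients
in $t$. The final sums and powers cost $O(MN^2)$. This computes
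$h_1^q,\dots,h_M^q$ within the stated bound.

Finally, if $h=\sum_b\alpha_bz^b$, then $h^q=\sum_b\alpha_b^qz^{qb}$. Applying
the automorphism $\alpha\mapsto\alpha^{1/q}$ of $\E$ to every constant in the
circuit changes its outputs to $h_1(z^q),\dots,h_M(z^q)$.
\end{proof}

\section{The Kabanets--Impagliazzo Generator in Every Characteristic}
\label{sec:KI}

We now run the generator of \cite{KI04} on a multilinear polynomial that has all
the pieces $h_a$ of Lemma~\ref{lem:split} as restrictions.

\begin{theorem}\label{thm:tradeoff}
There is an absolute constant $A$ with the following property. Let $\F$ be any
field and let $c,k$ be positive integers. Let $\{g_d\}$ be a strongly
$t(k,d)$-explicit family of $k$-variate polynomials over $\F$, where $g_d$ has
degree at most $d$ and requires circuits of size at least $s(d)$ over $\K$. If
$n\ge2$ and $s(d)\ge n^{ck+Ac}$, then $\C_\F(n^c,n,n^c)$ has a hitting set
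generator $\mathcal G:\F^\ell\to\F^n$ which
\begin{enumerate}
\item is $\bigl(\poly(n,2^\ell)+t(k,d)\,d^{O(k)}\bigr)$-explicit,
\item has seed length $\ell=O(k^2\log^2d/\log n)$, and
\item has degree $O(k\log d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $D=n^c$, $u=\lfloor\log d\rfloor+1$, and $m=2ku$. Let $q$ be the largest
power of $p$ that is at most $D$. As a sum of monomials, $g_d$ has a circuit of
size $O((d+1)^k)$. For large $A$ the hypothesis therefore forces
$2^u\ge d+1>D$. In particular $q<2^u$ and $m\ge\log n$. If $m\ge n$, the
identity map has all the required properties, so assume $m<n$.

Apply Lemma~\ref{lem:split} to $g_d$ with $\Delta=2$ and $Q=q$. This gives
multilinear polynomials $h_a$ in $ku$ variables. Write each index $a$ in binary
as a string in $\bits^{ku}$, and set $h_a=0$ for the unused strings. Let $h$ be
the multilinear polynomial in $m$ variables with $h(a,z)=h_a(z)$ for all
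$a\in\bits^{ku}$. With the sets of Lemma~\ref{lem:design}, define
\[
  \mathcal G(w)=\bigl(h(w|_{S_1}),\dots,h(w|_{S_n})\bigr).
\]

\textbf{Correctness.}
Suppose $f\circ\mathcal G=0$ for a nonzero $f\in\C_\F(n^c,n,n^c)$. Let $N=Dm$,
and work over a field $\E$ with more than $2N^2$ elements.
Lemma~\ref{lem:hybrid} gives an index $i$ and a nonzero polynomial $P(w,y)$ with
root $h(w|_{S_i})$. Its total degree is at most $N$, and its degree in $y$ is at
most $D$. Fix the variables of $w$ outside $S_i$ so that $P$ stays nonzero. Each
$h(w|_{S_j})$ with $j<i$ is now multilinear in at most $\log n$ variables, and
so costs $O(n)$ operations. Hence $L(P)\le n^{O(c)}$.

By Lemma~\ref{lem:root}, the polynomial obtained from $h$ by raising every
variable to the $q$th power costs $n^{O(c)}$ operations. Bits are unchanged by
taking powers, so every $h_a(z^q)$ is a restriction of it.
Lemmas~\ref{lem:split} and~\ref{lem:simulate} now give
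\[
  L_\K(g_d)\le q^k\,n^{O(c)}\le n^{ck+O(c)}.
\]
The implied constant is absolute, so this contradicts the hypothesis once $A$ is
large enough.

\textbf{Explicitness, seed length, and degree.}
We list the coefficients of $g_d$ in time $t(k,d)\,d^{O(k)}$. Finding the design
and evaluating $h$ at $n$ points then takes time $\poly(n,2^\ell)$, as
$m\le\ell$. The seed length is $O(m^2/\log n)$ and the degree is at most $m$.
\end{proof}

\begin{remark}
Taking $d=s^{-1}(n^{3ck+Ac})$ gives \cite[Theorem~4.3]{And20}; our proof allows
$ck$ in place of $3ck$. As there, the algorithm is assumed to know $d$. The
running time printed in that theorem has $n^{3ck+O(c)}$ as the second argument
of $t$. Its proof queries the coefficients of $g_d$, so we read this as
$t(k,d)$.
\end{remark}

\begin{corollary}\label{cor:tradeoff}
In Theorem~\ref{thm:tradeoff}, let $c$ and $k$ be constants and let
$t(k,d)=d^{O(k)}$. Then $\C_\F(n^c,n,n^c)$ has a $T$-explicit hitting set of
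size at most $T$, where
\begin{enumerate}
\item $T=2^{n^{o(1)}}$ if $s(d)=\log^{\omega(1)}d$,
\item $T=2^{\log^{O(1)}n}$ if $s(d)=2^{\log^{\Omega(1)}d}$, and
\item $T=n^{O(\log n)}$ if $s(d)=d^{\Omega(1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the three cases we may take $\log d$ to be $n^{o(1)}$, $\log^{O(1)}n$, and
$O(\log n)$, respectively. Evaluate $\mathcal G$ on a grid of side
$n^c\deg\mathcal G+1=n^{O(1)}$. The number of points and the time are both
$n^{O(\ell)}d^{O(1)}=2^{O(\log^2d)}$.
\end{proof}

\section{Complete Derandomization from Constant-Variate Hardness}
\label{sec:poly}

When $s(d)=d^{\Omega(1)}$, the seed above has only $O(\log n)$ entries. The
hitting set is superpolynomial because each entry ranges over $n^{O(1)}$ values.
In this section each entry is a single bit.

\subsection{A Polynomial-Size Hitting Set}

\begin{theorem}\label{thm:poly}
Let $\F$ be any field, and let $k\ge1$ and $\delta>0$ be constants. Let
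$\{g_d\}$ be a strongly $d^{O(k)}$-explicit family of $k$-variate polynomials
over $\F$, where $g_d$ has degree at most $d$. Suppose that, for all large $d$,
the polynomial $g_d$ requires circuits of size at least $d^\delta$ over $\K$.
Then, for all large $s$, the class $\C_\F(s,s,s)$ has an $s^{O(1)}$-explicit
hitting set of size $s^{O(1)}$.
\end{theorem}

The hypothesis is that of \cite[Theorem~5.3]{And20}, so this contains that
theorem. We first describe the hitting set.

\begin{construction}\label{cons}
Let $v\ge2$ be a constant integer, to be chosen at the end of the proof. Let $q$
be the largest power of $p$ that is at most $s$. Set
\[
  \lambda=kv,\qquad \Delta=s^\lambda,\qquad M=\Delta^v,\qquad
  d=\Delta^{v^2}-1,\qquad m=\lceil\log(sM)\rceil .
\]
Take $\E$ with more than $2M\Delta^6$ elements. Fix a set $\Gamma$ of $2^m$
elements of $\E$, inside $\F$ if $\F$ is infinite, and identify it with
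$\bits^m$. Let $S_1,\dots,S_s\subseteq[\ell]$ be the $m$-element sets of
Lemma~\ref{lem:design}.

Apply Lemma~\ref{lem:split} to $g_d$ with $u=v^2$ and $Q=q^\lambda\le\Delta$.
The resulting polynomials $h_a$ have $\nu=kv^2$ variables, which we divide into
$\lambda$ blocks of $v$. Suppose a polynomial $\varphi$ has individual degree
less than $\Delta$ and involves only the first $j$ blocks. For
$\alpha\in\Gamma$, its \emph{slice} $\varphi_\alpha$ is obtained by setting
block $j$ to $(\alpha,\alpha^\Delta,\dots,\alpha^{\Delta^{v-1}})$. Define
\[
  \Phi_\lambda=\{h_a:a\in\rng{Q}^k\},\qquad
  \Phi_{j-1}=\{\varphi_\alpha:\varphi\in\Phi_j,\ \alpha\in\Gamma\}
  \quad(j=\lambda,\dots,1).
\]
The set $\mathcal H$ consists of the points
\[
  \bigl(\varphi_{w|_{S_1}}(\zeta),\dots,\varphi_{w|_{S_s}}(\zeta)\bigr),
  \qquad j\in[\lambda],\ \ \varphi\in\Phi_j,\ \ w\in\bits^\ell,\ \
  \zeta\in\Gamma^\nu .
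\]
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
\textbf{Size and explicitness.}
We have $m=O(\log s)$, and hence $\ell=O(\log s)$. So $\mathcal H$ has at most
$\lambda\cdot\Delta^k2^{m\lambda}\cdot2^\ell\cdot2^{m\nu}=s^{O(1)}$ points. Each
coordinate is the value of some $h_a$ at a known point. Since $d=s^{O(1)}$, it
can be computed in time $s^{O(1)}$.

\textbf{Correctness.}
Let $s$ be large, so that $\nu\le\Delta$. Suppose a nonzero $f\in\C_\F(s,s,s)$
vanishes on $\mathcal H$. Let
\[
  T_j=\max_{\varphi\in\Phi_j}L\bigl(\varphi(z^{q^j})\bigr).
\]
The members of $\Phi_0$ are constants, so $T_0=0$. We will show that, for an
absolute constant $A$,
\begin{equation}\label{eq:rec}
  T_j\le\Delta^A\,(T_{j-1}+M^2)\qquad\text{for all }j\in[\lambda].
\end{equation}
Fix $\varphi\in\Phi_j$, and write $U_\alpha=\varphi_\alpha(z^{q^{j-1}})$. Then
$L(U_\alpha)\le T_{j-1}$ for every $\alpha\in\Gamma$.

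\emph{Each seed gives an equation.}
For $w\in\bits^\ell$, the polynomial
$f(\varphi_{w|_{S_1}},\dots,\varphi_{w|_{S_s}})$ vanishes on $\Gamma^\nu$ and
has degree less than $s\nu\Delta\le sM\le|\Gamma|$. It is therefore zero, and so
is $f(U_{w|_{S_1}},\dots,U_{w|_{S_s}})$. Lemma~\ref{lem:hybrid} gives an index
$i=i(w)$ and a nonzero polynomial
\[
  P_w(z,y)=f\bigl(U_{w|_{S_1}},\dots,U_{w|_{S_{i-1}}},y,
  \beta_{i+1},\dots,\beta_s\bigr)
\]
with root $U_{w|_{S_i}}$. The constants $\beta$ may depend on $w$. The degree of
$P_w$ in $y$ is at most $s$, and its total degree is at most
$sq^{j-1}\nu\Delta\le\Delta^3$.

\emph{Many equations use the same few slices.}
Label each seed $w$ by the index $i(w)$ together with the bits of $w$ outside
$S_{i(w)}$. There are at most $s2^{\ell-m}$ labels, so some label is shared by
at least $2^m/s\ge M$ seeds. Let $W$ be a set of $M$ such seeds, and let $i$ be
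their common index. The strings $w|_{S_i}$ for $w\in W$ are distinct. For
$i'<i$, on the other hand, $w|_{S_{i'}}$ takes at most
$2^{|S_i\cap S_{i'}|}\le s$ values on $W$. Thus all the $P_w$ with $w\in W$ can
be computed from at most $s^2$ of the $U_\alpha$ and $M$ copies of the circuit
for $f$. This takes at most $s^2T_{j-1}+O(Ms^2)$ operations.

Apply Lemma~\ref{lem:root} to these $M$ polynomials, with $D=s$ and
$N=\Delta^3$. It computes $U_\alpha(z^q)=\varphi_\alpha(z^{q^j})$ simultaneously
for $M$ distinct values of $\alpha$, using $\Delta^{O(1)}(T_{j-1}+M)$
operations. The exponent is absolute because $s,\nu\le\Delta$.

\emph{These slices determine $\varphi$.}
For $e\in\rng{M}$, let $\mu_e$ be the monomial in block $j$ whose exponents are
the base-$\Delta$ digits of $e$. There are polynomials $\psi_e$ in the first
$j-1$ blocks with
\[
  \varphi=\sum_{e<M}\mu_e\,\psi_e
  \qquad\text{and}\qquad
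  \varphi_\alpha=\sum_{e<M}\alpha^e\,\psi_e .
\]
A Vandermonde matrix is invertible, so each $\psi_e$ is a linear combination of
any $M$ slices at distinct points. These identities persist when $z^{q^j}$ is
substituted for $z$. Hence $O(M^2)$ further operations compute
$\varphi(z^{q^j})$, which proves \eqref{eq:rec}.

\emph{Choosing $v$.}
By \eqref{eq:rec} and induction, $T_\lambda\le\lambda\Delta^{A\lambda}M^2$.
Recall that $T_\lambda=\max_aL(h_a(z^Q))$ and $Q\le\Delta$. Passing from $\E$ to
$\K$ costs a factor of $O(\log^3s)$. So Lemmas~\ref{lem:split}
and~\ref{lem:simulate} give, for large $s$,
\[
  L_\K(g_d)\le\Delta^{(Ak+2)v+k+1}.
\]
The hypothesis, however, says that $L_\K(g_d)=\Omega(\Delta^{\delta v^2})$. The
first exponent is linear in $v$ and the second is quadratic. Fixing $v$ with
$\delta v^2>(Ak+2)v+k+1$ gives a contradiction for all large $s$.
\end{proof}

\subsection{Comparison to Characteristic Zero}

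For $\delta\le1$ we may take $v=O(k/\delta)$, and then
$|\mathcal H|=s^{O(k^2v^4)}=s^{O(k^6/\delta^4)}$. In characteristic zero, the
generator of \cite{GKSS19} achieves the better bound $s^{O(k^2/\delta^2)}$, so
there our argument only gives another proof of polynomial size.

As in \cite{GKSS19}, bootstrapping now becomes a consequence of the theorem. The
following answers the third open problem of \cite{And20} over perfect fields,
and in particular over finite fields.

\begin{corollary}
Let $\F$ be perfect, and let $n\ge2$ and $\varepsilon>0$ be constants. Suppose
that, for all large $s$, the class $\C_\F(s,n,s)$ has an $s^{O(n)}$-explicit
hitting set of size $s^{n-\varepsilon}$. Then, for all large $s$, the class
$\C_\F(s,s,s)$ has an $s^{O(1)}$-explicit hitting set of size $s^{O(1)}$.
\end{corollary}

\begin{proof}
We use the argument of Heintz and Schnorr \cite{HS80}. Vanishing on the given
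set imposes $O(s^{n-\varepsilon}\log s)$ linear conditions over $\F$; the
logarithm allows for points in an extension of a finite field. For large $s$
this is less than $\binom{s+n}{n}$. Gaussian elimination therefore finds, in
time $s^{O(n)}$, a nonzero $g_s$ of degree at most $s$ that vanishes on the set.
It has no circuit of size $s$ over $\F=\K$. Apply Theorem~\ref{thm:poly} with
$k=n$ and $\delta=1$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

Both hardness--randomness theorems of \cite{And20} follow from splitting the
hard polynomial by residues of exponents and finding roots by Newton iteration.
With a Boolean seed, the same two tools give a complete derandomization. We
leave the following questions open.

\begin{enumerate}
\item Lemma~\ref{lem:split} loses a factor of $q^k$, so it needs few variables.
  Does a hard multilinear family suffice in low characteristic? This question is
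  from \cite{And20}.
\item The proof of \eqref{eq:rec} reuses $s^2$ slices in $M$ equations. Is there
  an analogue of Theorem~\ref{thm:poly} for formulae, where such reuse is not
  possible?
\item Can the exponent $O(k^2/\delta^2)$ of \cite{GKSS19} be attained in
  positive characteristic?
\end{enumerate}

\end{document}
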